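\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pg}{(\varphi,\Gamma)}
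\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Triangulation of pointwise trianguline families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the refinement from the hypotheses of the global triangulation theorem. For a family of $\pg$-modules of rank $d$ over an irreducible rigid analytic space, the set of trianguline points is either thin or the whole space. In the second case the parameters are analytic on a finite cover of degree at most $d!$, and the family is triangulated (by blocks, if parameters repeat) on a Zariski open and dense subspace of this cover. In particular, triangulinity propagates to the entire base from any nonempty open subset, and even from the formal neighbourhood of one point. No condition is imposed on the Sen weights.
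\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Kisin \cite{Ki} discovered that the Galois representations on the eigencurve carry crystalline periods which vary analytically. Colmez \cite{Col} turned this into the notion of a trianguline representation, and Bella\"iche--Chenevier \cite{BC} axiomatized the families occurring on eigenvarieties as \emph{refined families}. Liu \cite{Liu} proved that a refined family has a global triangulation over a Zariski open and dense subspace containing the regular non-critical points, and that all its fibres are trianguline. Kedlaya--Pottharst--Xiao \cite[\S6.3]{KPX} proved a theorem of the same kind, after a proper birational modification, for densely pointwise strictly trianguline families; see also Hellmann \cite{He}. The theory has since been extended to critical points by Bergdall \cite{Bg}, to pseudorigid spaces by Bellovin \cite{Bel}, and to reductive groups by de Daruvar and Conti--Moakher--Quast (see \cite{CMQ}).

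All these theorems take the parameters as an input. One is given characters $\delta_i:K^\times\to\OO(X)^\times$ on the \emph{whole} base $X$, and one assumes that they interpolate the parameters of a dense set of fibres. In \cite{Liu} these characters are built from the functions $F_i$ and $\chi_i$ in the definition of a refined family. The purpose of this paper is to show that no such data are needed. If the fibres of a family over an irreducible base are trianguline on some open set, however small, then the characters exist on a finite cover of the whole base, and the global triangulation theorem holds there. This gives a necessary and sufficient condition for global triangulation in terms of the fibres alone.

Loci of trianguline points in families without given parameters have been considered in rank two. Berger--Chenevier \cite{BCh} showed by a dimension count that the trianguline locus is thin in certain deformation spaces, and Conti \cite{Co} studied such loci in families of eigenforms of infinite slope. To our knowledge, the passage from pointwise to global triangulinity has not been proved before, even when every fibre is trianguline.

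We now state the results precisely and describe the proofs.

\subsection{Pointwise and global triangulations}

Let $K$ be a finite extension of $\Qp$, and let $\cT$ be the rigid space of continuous characters of $K^\times$. A subset of $\cT^d$ is \emph{bounded} if it lies in an affinoid open. Two characters are \emph{equivalent} if their ratio is algebraic. We write $\R(\delta)$ for the rank 1 $\pg$-module attached to $\delta$.

\begin{defn}
Let $X$ be a reduced rigid space of pure dimension $n$, and let $Z\subset X$. We call $Z$ \emph{thin} if its intersection with each affinoid open is contained in a countable union of sets, each of which is closed analytic of dimension $<n$ in some affinoid open of $X$. We say that $Z$ \emph{accumulates} at $x$ if $x$ has a basis of affinoid neighbourhoods in which $Z$ is Zariski dense.
\end{defn}

The first notion is a variant of the one in \cite{BCh}. A nonempty open set is never thin. On an affinoid curve, thin means countable.

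Repeated parameters call for some care, as one sees from the module $\cE\otimes\R(\delta)$ with $\cE$ a vector bundle on the base.

\begin{defn}
A \emph{block triangulation} of a $\pg$-module $D$ over $X$, with parameters $\delta_1,\dots,\delta_k$ and multiplicities $m_1,\dots,m_k$, is a filtration $0=\Fil_0\subset\cdots\subset\Fil_k=D$ by $\pg$-submodules such that
\[
\Fil_j/\Fil_{j-1}\cong\cE_j\otimes_{\OO_X}\R(\delta_j),
\]
where $\cE_j$ is locally free of rank $m_j\geq1$. It is a \emph{triangulation} if all $m_j$ are $1$. Over a field, it is \emph{strict} if $\dim\Hom(\R(\delta_j),D/\Fil_{j-1})=m_j$ for all $j$.
\end{defn}

A block triangulation refines to a triangulation on every open set where the $\cE_j$ are free. Our main result is the following. It applies in particular to $\mathrm{D}^\dag_{\mathrm{rig}}$ of any family of representations of $G_K$.

\begin{theorem}\label{thm:main}
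Let $X$ be a reduced and irreducible rigid space, and let $D$ be a $\pg$-module of rank $d$ over $X$. The following are equivalent.
\begin{enumerate}
\item[(1)] $D_x$ is trianguline for every $x\in X$.
\item[(2)] The set of $x$ such that $D_x$ is trianguline is not thin.
\item[(3)] There are a set $Z\subset X$ accumulating at some point and a bounded set $B\subset\cT^d$ such that each $D_z$, $z\in Z$, has a triangulation with parameters in $B$.
\item[(4)] There is a point $x$ such that, for every $k\geq1$, the pullback of $D$ to $\OO_{X,x}/\fm_x^k$ has a triangulation after a finite extension of scalars.
\item[(5)] There are a finite surjective map $Y\to X$ of degree at most $d!$ with $Y$ reduced and irreducible, characters $\delta_j:K^\times\to\OO(Y)^\times$, and a Zariski open and dense $U\subset Y$ such that $D_U$ has a block triangulation with parameters $\delta_j$.
\end{enumerate}
When these hold, the data in (5) can be chosen with two further properties. The subspace $U$ contains every $y$ such that $D_y$ has a strict block triangulation with parameters $\delta_j(y)$ and the same multiplicities. And if a single fibre of $D$ has a triangulation with pairwise inequivalent parameters, then the block triangulation of $D_U$ is a triangulation.
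\end{theorem}

The bound $d!$ is attained, and boundedness cannot be omitted from (3); see \S4.5. Condition (3) shows that the analytic functions in the definition of a refined family can be replaced by a bound on the normalized slopes near one point (Corollary \ref{cor:bounded}).

\subsection{The triangulation locus}

If the parameters are given on $X$ and some fibres are strict, no cover is needed.

\begin{prop}[Proposition \ref{prop:locus}]\label{prop:intro-locus}
Let $D$ be a $\pg$-module over a reduced space $X$, and fix characters $\delta_j$ on $X$ and multiplicities $m_j$. Suppose that a Zariski dense set of fibres have block triangulations with these data. Then $D$ has such a block triangulation on a Zariski open subspace which contains every point having a strict one.
\end{prop}

For refined families this gives back \cite[Theorem 0.3.4]{Liu}, together with the conjecture at the end of \cite[\S4.3]{Liu} (Corollary \ref{cor:refined}). We claim little novelty for this step. When all $m_j=1$, its local part is the argument of \cite{KPX} recalled in \cite[\S1.3]{Bg}.

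\subsection{Rank 1 submodules}

The main work is to construct the cover $Y$. For a $\pg$-module $M$ over $X$, consider the closed analytic subset
\[
Y(M)=\{(x,\delta)\in X\times\cT:\ \Hom(\R(\delta),M_x)\neq0\}.
\]

\begin{theorem}[Theorem \ref{thm:rank-one}]
Let $X$ be reduced and irreducible. Every irreducible component of $Y(M)$ of dimension $\dim X$ is finite and surjective over $X$.
\end{theorem}

Since $\cT$ is not quasi-compact, such a component could a priori cover only part of $X$, with the slope tending to infinity at the edge of that part. We exclude this in two steps. After a twist which removes the weight, the component is a hypersurface in $X\times\Gm$ with finite fibres. The theory of Fredholm series \cite{CM,Con} then shows that the Frobenius eigenvalue $\alpha$ is integral over the base. It remains to see that $\alpha$ has no zeros. For the eigencurve, this nonvanishing is the content of the properness theorem of Diao--Liu \cite{DL}, and Hattori--Newton \cite{HN} combined it with Fredholm series in a similar way over weight space. We need it for arbitrary Sen weights, and we give a direct proof. A period of slope $\sigma$ solves a differential equation on a fixed circle, and its dominant Laurent term has degree comparable to $\sigma$. Near a zero of $\alpha$ this would produce more approximate solutions of one equation than its rank allows.

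We pass from rank 1 to flags by exterior powers, as in \cite{BC,Liu,CMQ}. The argument applies to partial flags too, so irreducibility obeys the same dichotomy: if one fibre is absolutely irreducible, then so are all fibres outside a thin set (Corollary \ref{cor:flags}).

Two questions are not settled here. We do not know whether a trianguline locus which is merely dense in a nonempty open subset of $X$ must be all of $X$. And we make no claim about the non-critical points of a refined family which are not strict.

\section*{Notation and conventions}

Let $v$ be the valuation with $v(p)=1$, and put $|\cdot|=p^{-v}$. Let $\pi$ be a uniformizer of $K$ and $f$ the residue degree. Fix a finite extension $E$ of $\Qp$ containing a Galois closure of $K$, and let $\Sigma$ be the set of embeddings $K\to E$. The letter $L$ denotes a finite extension of $E$.

Rigid spaces are separated and defined over $E$, and points are classical points. Closed analytic subsets carry the reduced structure. Assertions about a fibre $D_x$ are understood after a finite extension of $k(x)$. We use the proper mapping theorem \cite[\S9.6]{BGR} and the theory of irreducible components \cite{Con}. In particular, an irreducible space is equidimensional, its proper closed analytic subsets are nowhere dense and of smaller dimension, and its nonempty Zariski open subspaces are irreducible.

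Let $\cW$ be the space of characters of $\OO_K^\times$. We identify $\cT$ with $\cW\times\Gm$ by $\delta\mapsto(\delta|_{\OO_K^\times},\delta(\pi))$. The weights of $\delta$ are defined by $\log\delta(a)=\sum_{\tau\in\Sigma}\wt_\tau(\delta)\tau(\log a)$ for $a$ near $1$. The algebraic characters are the products $\prod_\tau\tau^{k_\tau}$ with $k_\tau\in\ZZ$. Sen weights are normalized so that $\R(\delta)$ has $\tau$-Sen weight $\wt_\tau(\delta)$.

\section{Preliminaries}

\subsection{Thin sets}

In this subsection $X$ is reduced of pure dimension $n$. Countability arguments like the following also occur in \cite{BCh,Qi}.

\begin{lemma}\label{lem:baire}
A nonempty admissible open subset of $X$ is not thin. In particular, an irreducible space is not a countable union of proper closed analytic subsets, and an affinoid with countably many points has finitely many.
\end{lemma}
\begin{proof}
The open set contains a smooth point, hence a closed polydisc over some $L$. An analytic subset of dimension $<n$ of an affinoid open meets $\OO_L^n$ in a nowhere dense set. Now apply Baire's theorem.
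\end{proof}

\begin{lemma}\label{lem:quasi-finite}
Suppose that $X$ is affinoid, and let $g:Y\to X$ be a map of affinoids with countable fibres. Every $x\in X$ has an affinoid neighbourhood $V$ such that $g^{-1}(V)\to V$ is finite. Consequently $\dim Y\leq n$, and if $\dim Y<n$, then $g(Y)$ is thin and accumulates at no point.
\end{lemma}
\begin{proof}
Write $\OO(Y)=\OO(X)\langle\xi_1,\dots,\xi_k\rangle/J$ and $\fm_x=(a_1,\dots,a_l)$. The fibre over $x$ is finite by Lemma \ref{lem:baire}, and the $\xi_j$ are power-bounded. So there are monic $P_j\in\OO_E[T]$ and $h_{ij}\in\OO(X)\langle\xi\rangle$ with
\[
P_j(\xi_j)\equiv\sum_ia_ih_{ij}\pmod J.
\]
Over $V=\{|a_i|\leq p^{-N}\text{ for all }i\}$ with $N$ large, the right hand sides have Gauss norm $<1$. Repeated division by the $P_j$ shows that $\OO(g^{-1}(V))$ is generated over $\OO(V)$ by the monomials of degree $<\deg P_j$ in each $\xi_j$.

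The set $g(Y)\cap V$ is then closed analytic of dimension $\dim g^{-1}(V)$. Countably many such $V$ cover the points of $X$, because the canonical topology of an affinoid over $E$ is second countable. The remaining assertions follow.
\end{proof}

\subsection{$\pg$-modules over a field}

We use $\pg$-modules over the relative Robba ring $\R_A$ of $K$ as in \cite[\S2.2]{KPX}. We write $H^0$ for the $\pg$-invariants, and $\Hom$ for equivariant maps.

The ring $\R_L$ is a finite product of B\'ezout domains, and saturated submodules are direct summands as $\R_L$-modules. We recall the following from \cite[\S6.2]{KPX}. Each rank 1 module over $\R_L$ is $\R(\delta)$ for a unique $\delta$. Fontaine's element $t$ is, up to a unit, a product $\prod_\tau t_\tau$ with $t_\tau\R\cong\R(\tau)$. The nonzero submodules of $\R(\delta)$ are the $\prod_\tau t_\tau^{k_\tau}\R(\delta)$ with all $k_\tau\geq0$, and $\dim_LH^0(\R(\delta))\leq1$. We also have $H^0(\R_L/t_\tau)=L$, by the description of $\R_L/t$ in \cite[\S1.3]{Liu}.

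\begin{lemma}\label{lem:field}
Let $M$ be a $\pg$-module of rank $h$ over $\R_L$.
\begin{enumerate}
\item[(1)] The characters $\delta$ with $\Hom(\R(\delta),M)\neq0$ lie in at most $h$ equivalence classes. For such $\delta$ and each $\tau$, there is an integer $k\geq0$ such that $\wt_\tau(\delta)-k$ is a $\tau$-Sen weight of $M$. Only finitely many $\R(\delta)$ occur as saturated submodules.
\item[(2)] The map $H^0(M)\otimes_L\R_L\to M$ is injective. It is an isomorphism if $\dim H^0(M)\geq h$ and $\wedge^hM\cong\R_L$.
\item[(3)] If $M$ is trianguline, then so is its quotient by any saturated submodule. The equivalence classes of the parameters, counted with multiplicity, do not depend on the triangulation.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The saturation of the image of a nonzero map $\R(\delta)\to M$ is some $\R(\delta')$ with $\delta=\delta'\prod\tau^{k_\tau}$ and $k_\tau\geq0$. The weights of $\delta'$ are Sen weights of $M$. If $\delta''$ is inequivalent to $\delta$, then $\Hom(\R(\delta''),M)$ injects into $\Hom(\R(\delta''),M/\R(\delta'))$, so the bound $h$ follows by induction. Finally, a character is determined by its class and its weights.

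(2) The same induction gives $\dim H^0(M)\leq h$. Applying this to the saturation of the submodule generated by $H^0(M)$ gives the injectivity. Under the extra hypotheses, the determinant of the map is a nonzero element of $H^0(\R_L)=L$.

(3) Let $\Fil_\bullet$ be a triangulation with parameters $\delta_i$, and let $M'$ be saturated. Filter $M'$ by the $M'\cap\Fil_i$, and $M/M'$ by the saturations of the images of the $\Fil_i$. For each $i$ exactly one of the two filtrations jumps. The resulting rank 1 piece has a nonzero map to or from $\R(\delta_i)$, so its character is equivalent to $\delta_i$. This proves the first claim. The second follows by induction, taking for $M'$ the first step of another triangulation.
\end{proof}

\subsection{Families}

A $\pg$-module $M$ over $X$ is a compatible system of $\pg$-modules over the affinoid opens of $X$. For each $\tau$ it has a monic $\tau$-Sen polynomial with coefficients in $\OO(X)$, compatible with base change.

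By \cite[Theorems 4.4.3 and 4.4.5]{KPX}, the cohomology of $M$ is locally a perfect complex in degrees $[0,2]$, commutes with derived base change, and satisfies Tate duality. Hence $\cN(M)=H^2(M^\vee(1))$ is a coherent sheaf whose formation commutes with pullback, and
\[
H^0(M_{X'})=\Hom_{\OO_{X'}}(\cN(M)_{X'},\OO_{X'})
\]
for every $X'\to X$. It follows that $x\mapsto\dim H^0(M_x)$ is upper semicontinuous for the Zariski topology. If this function is constant and $X$ is reduced, then the sheaf $H^0(M)$ is locally free and commutes with base change. It also follows that $Y(M)$ is closed analytic, being the support of $\cN(M(\delta^{-1}))$ for the universal character $\delta$.

The next lemma is implicit in \cite[\S6.3]{KPX}.

\begin{lemma}\label{lem:saturated}
Let $w:M'\to M$ be a map of $\pg$-modules over $X$, where $M'$ has rank $1$ and $w_x\neq0$ for all $x$. The set of $x$ where the image of $w_x$ is not saturated is closed analytic. On any affinoid in its complement, $w$ is a split injection of modules over the Robba ring.
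\end{lemma}
\begin{proof}
We may assume that $X$ is affinoid and that $w$ is defined over the annulus $0<v(T)\leq r$. A point of the relative annulus with $v(T)\leq r/p$ is a zero of $w$ if and only if its image under $\varphi$ is one, and the same holds for $t$. In each fibre, the zeros of $w$ with $v(T)$ small are zeros of $t$. Hence all zeros of $w$ are zeros of $t$. The zero locus of $w$ in $r/p\leq v(T)\leq r$ is therefore finite over $X$, and its image is closed analytic. At a point of this image, $w_x$ has zeros with $v(T)$ arbitrarily small, so it is not saturated. Over the complement $w$ has no zeros, so the dual of $w$ is surjective by \cite[Lemma 2.1.4]{KPX}.
\end{proof}

\section{Slopes of periods}

\subsection{Key lemma}

Fix $s\in\mathbb{Q}$, and suppose that $s\in v(L^\times)$. Let $\cA_L$ be the ring of series $\sum_{i\in\ZZ}a_iT^i$ over $L$ such that $|a_i|p^{-si}$ is bounded and tends to $0$ as $i\to-\infty$. With the norm $\max_i|a_i|p^{-si}$ it is a discretely valued field, and $|\cA_L|=|L|$. The derivation $\theta=T\,d/dT$ has norm at most $1$. Vectors, matrices and exterior products are given the maximum norm. The \emph{order} $\ord(y)$ of a nonzero vector $y=\sum y_iT^i\in\cA_L^h$ is the least $i$ with $|y_i|p^{-si}=|y|$.

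A differential equation of rank $h$ has at most $h$ solutions which are independent over the constants. The following lemma is a quantitative form of this fact, in which series in $T^{p^m}$ serve as approximate constants. This is in the spirit of the theory of $p$-adic exponents \cite{ChM}.

\begin{lemma}\label{lem:key}
Let $G$ be an $h\times h$ matrix over $\cA_L$, and let $b\geq\max(1,|G|)$. Let $y_0,\dots,y_h\in\cA_L^h$ be vectors of norm $1$ whose orders are pairwise incongruent modulo $p^m$. Then
\[
\max_j|\theta y_j-Gy_j|\geq(bp^m)^{1-2^h}.
\]
\end{lemma}
\begin{proof}
Rescaling $T$, we may assume that $s=0$. If $c_0,\dots,c_h\in\cA_L$ are series in $T^{p^m}$, then
\begin{equation}\label{eq:orthonormal}
\Big|\sum_jc_jy_j\Big|=\max_j|c_j|.
\end{equation}
Indeed, we may scale so that the maximum is $1$. The nonzero reductions of the $c_jy_j$ then have distinct $T$-adic orders, so their sum is nonzero.

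Put $\partial=\theta-G$, $\epsilon=\max_j|\partial y_j|$ and $\mu_k=|y_0\wedge\cdots\wedge y_{k-1}|$. Thus $\mu_1=1$, $\mu_k\leq1$ and $\mu_{h+1}=0$. We claim that
\begin{equation}\label{eq:step}
\max(\epsilon,b\mu_{k+1})\geq p^{-m}\mu_k^2\qquad(1\leq k\leq h).
\end{equation}
Suppose that this fails for some $k$; then $\mu_k>0$. Choose $k$ coordinates on which the minor of $(y_0,\dots,y_{k-1})$ has norm $\mu_k$. Write
\[
y_k=\sum_{j<k}c_jy_j+z,
\]
where $z$ vanishes in these coordinates. Cramer's rule gives $|c_j|\leq1/\mu_k$. Each other coordinate of $z$ is, up to sign, a minor of $(y_0,\dots,y_k)$ divided by the chosen minor. Hence $|z|\leq\mu_{k+1}/\mu_k<1$. Applying $\partial$, we get
\[
\sum_{j<k}\theta(c_j)y_j=\partial y_k-\sum_{j<k}c_j\partial y_j-\partial z,
\]
and the right hand side has norm at most $\max(\epsilon,b\mu_{k+1})/\mu_k$. Cramer's rule now gives $|\theta c_j|<p^{-m}$. So the coefficient of $T^i$ in $c_j$ has norm at most $p^{-1}$ whenever $p^m\nmid i$. Let $c_j'$ be the sum of the terms of $c_j$ with $p^m\mid i$. Then $|y_k-\sum_{j<k}c_j'y_j|<1$, contradicting (\ref{eq:orthonormal}). This proves (\ref{eq:step}).

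Put $\lambda=(bp^m)^{-1}$. If $\epsilon<\lambda^{2^h-1}$, then (\ref{eq:step}) gives $\mu_{k+1}\geq\lambda^{2^k-1}$ for $0\leq k\leq h$ by induction. This is impossible for $k=h$.
\end{proof}

\subsection{Slopes and orders}

\begin{defn}
Let $M$ be a $\pg$-module over $X$. A number $\sigma\in\mathbb{Q}$ is a \emph{period slope} of $M$ at $x$ if $\Hom(\R(\delta),M_x)\neq0$ for some $\delta$ which is trivial on $\OO_K^\times$ and satisfies $v(\delta(\pi))=f\sigma$.
\end{defn}

In the rest of this section, $\R_A^I$ denotes the ring of Laurent series over $A$ converging for $v(T)\in I$. Note that $\R_L^{[s,s]}\subset\cA_L$.

\begin{prop}\label{prop:order}
Let $M$ be a $\pg$-module over $\Sp A$. There are an integer $h$, positive rational numbers $s,\ell,C$, and an $h\times h$ matrix $G$ over $\R_A^{[s,s]}$ with the following property. If $\sigma$ is a period slope at $x\in\Sp A$, then for some $L$ there is a nonzero $y\in\cA_L^h$ with
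\begin{equation}\label{eq:order}
\theta y=G(x)y,\qquad\frac{\sigma-C}{p\ell}\leq\ord(y)\leq\frac{\sigma+C}{\ell}.
\end{equation}
In particular, the period slopes are bounded below, uniformly in $x$.
\end{prop}
\begin{proof}
Replace $M$ by its induction to $\Qp$ \cite[\S2]{L08}. This commutes with base change, and does not change the $\Gamma$-invariants or the action of $\varphi$ on them. Thus $M$ is now a module over the usual Robba ring, with $\varphi(T)=(1+T)^p-1$ and $t=\log(1+T)$. A period slope $\sigma$ at $x$ gives a nonzero $\Gamma$-invariant $e\in M_x\otimes L$ with $\varphi^f(e)=\delta(\pi)e$. After enlarging $L$ and replacing $e$ by one of its eigencomponents, we have
\[
\varphi(e)=\beta e,\qquad v(\beta)=\sigma.
\]

Choose a rational $r<1/(p-1)$ such that $M$ is defined over $\R_A^{(0,r]}$ and $t$ has no zero of valuation $s=r/p$. The operator $\psi$ maps sections over $(0,r'/p]$ to sections over $(0,r']$ for $r'\leq r$. Since $e=\beta\psi(e)$, the section $e$ is defined over $(0,r]$.

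Let $I=[r/p^2,r]$, and choose a split injection $\iota:M^I\to(\R_A^I)^h$. Over $J=[r/p^2,r/p]$ we have two split injections of $M^J\cong\varphi^*M^{[r/p,r]}$ into $(\R_A^J)^h$, namely $\iota$ and $\varphi^*\iota$. So there are matrices $P,Q$ over $\R_A^J$ with
\[
\iota\circ\varphi=P\cdot(\varphi\circ\iota),\qquad\varphi\circ\iota=Q\cdot(\iota\circ\varphi).
\]
The Lie algebra of $\Gamma$ acts on $M^I$ by a connection $\nabla$ over the derivation $t(1+T)\,d/dT$; see \cite[\S5.1]{Be} and \cite[\S2.2]{KPX}. The map $t(1+T)\frac{d}{dT}\circ\iota-\iota\circ\nabla$ is linear, so it equals $G_0\iota$ for a matrix $G_0$. Put $G=TG_0/(t(1+T))$, a matrix over $\R_A^{[s,s]}$. All these identities persist in the fibres. Since $\nabla e=0$, the vector $y=\iota(e)$ satisfies $\theta y=G(x)y$.

Write $y=\sum y_iT^i$, and put $w_\rho(y)=\min_i(v(y_i)+\rho i)$. Choose $C>0$ such that $w_\rho(P(x))$ and $w_\rho(Q(x))$ are at least $-C$ for all $x$ and all $\rho\in J$. We have $w_{\rho/p}(\varphi(y))=w_\rho(y)$ for $\rho\in[r/p,r]$. The relations $\beta y=P(x)\varphi(y)$ and $\varphi(y)=\beta Q(x)y$ therefore give
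\[
\sigma-C\leq w_\rho(y)-w_{\rho/p}(y)\leq\sigma+C\qquad(\rho\in[r/p,r]).
\]
Let $N=\ord(y)$ and $\ell=r/p-r/p^2$. The term $y_NT^N$ computes $w_{r/p}(y)$, so
\[
w_r(y)\leq w_{r/p}(y)+p\ell N,\qquad w_{r/p^2}(y)\leq w_{r/p}(y)-\ell N.
\]
Taking $\rho=r$ and $\rho=r/p$ gives (\ref{eq:order}). Finally, (\ref{eq:order}) implies $\sigma-C\leq p(\sigma+C)$, which bounds $\sigma$ from below.
\end{proof}

\subsection{Nonvanishing of Frobenius eigenvalues}

\begin{prop}\label{prop:unit}
Let $M$ be a $\pg$-module over a reduced irreducible affinoid $X$, and let $0\neq\alpha\in\OO(X)$. Suppose that $v(\alpha(x))/f$ is a period slope at $x$ whenever $\alpha(x)\neq0$. Then $\alpha$ is a unit.
\end{prop}
\begin{proof}
Suppose that $\alpha$ has a zero. Completing $\alpha$ to a system of parameters there, we find an irreducible curve through this zero on which $\alpha$ does not vanish identically. Pull back to a small disc in the normalization of the curve. We may thus assume that $X=\Sp L\langle u\rangle$ and that $\alpha$ is a unit times $u^a$ with $a\geq1$. Then there is a constant $c$ such that $(av(x)+c)/f$ is a period slope at every $x\neq0$.

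Take $h,s,\ell,C,G$ from Proposition \ref{prop:order}, and choose $b\geq1$ with $|G(0)|\leq b$ and $|G(x)-G(0)|\leq b|x|$ for all $x$. For a large integer $k$, choose points $x_0,\dots,x_h$ with $v(x_j)=(2p)^jk$. Let $y_j$ be the corresponding solutions of $\theta y_j=G(x_j)y_j$. We take them over a common field and scale them to have norm $1$. Consecutive slopes have ratio close to $2p$. So (\ref{eq:order}) shows that for large $k$,
\[
0<\ord(y_0)<\ord(y_1)<\cdots<\ord(y_h)\leq C'k,
\]
where $C'$ is independent of $k$. Choose $m$ with $C'k<p^m\leq pC'k$. Lemma \ref{lem:key}, applied to $G(0)$, yields
\[
bp^{-k}\geq\max_j|(G(x_j)-G(0))y_j|\geq(bpC'k)^{1-2^h}.
\]
This is false for large $k$.
\end{proof}

\section{Finiteness of the space of rank 1 submodules}

\subsection{Hypersurfaces with finite fibres}

The next lemma is a variant of the description of Fredholm hypersurfaces in \cite[\S1.3]{CM} and \cite[\S4]{Con}.

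\begin{lemma}\label{lem:fredholm}
Let $X$ be a reduced irreducible affinoid of dimension $n$. Let $Y\subset X\times\Gm$ be an irreducible closed analytic subset of dimension $n$ with finite fibres over $X$. If the coordinate $\alpha$ of $\Gm$ is bounded on $Y$, then $\alpha|_Y$ satisfies a monic equation over $\OO(X)$.
\end{lemma}
\begin{proof}
Put $z=\alpha^{-1}$. As $|z|$ is bounded below on $Y$, the set $Y$ is closed in $X\times\mathbb{A}^1$, where $\mathbb{A}^1$ has coordinate $z$. Choose a finite map from $X$ onto the closed polydisc $\mathbb{B}^n$, with coordinates $u$. The image $Y'$ of $Y$ in $\mathbb{B}^n\times\mathbb{A}^1$ is closed analytic of pure codimension one. It has finite fibres over $\mathbb{B}^n$ and does not meet $z=0$.

Tate algebras are factorial, so the ideal of $Y'$ in the region $|z|\leq p^j$ has a generator $F_j$. The function $F_j(u,0)$ is a unit, and we normalize it to be $1$. On this region $F_{j+1}=F_j(1+zh_j)$ with $1+zh_j$ a unit. Hence $zh_j$ has norm $<1$ on $|z|\leq p^j$, and norm $<p^{i-j}$ on $|z|\leq p^i$ for $i\leq j$. It follows that the $F_j$ converge to an entire series
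\[
F=1+a_1(u)z+a_2(u)z^2+\cdots
\]
whose zero set is $Y'$.

For each $u$, the entire function $F(u,\cdot)$ has finitely many zeros. By its Newton polygon it is a polynomial. Thus $\mathbb{B}^n$ is the union over $m$ of the closed analytic sets $\{u:a_j(u)=0\text{ for all }j>m\}$. By Lemma \ref{lem:baire}, one of them is $\mathbb{B}^n$. For this $m$ we have $\alpha^m+a_1\alpha^{m-1}+\cdots+a_m=0$ on $Y$.
\end{proof}

\subsection{Components of maximal dimension}

By Lemma \ref{lem:field}(1), the fibres of $Y(M)\to X$ are countable. Hence $\dim Y(M)\leq\dim X$ by Lemma \ref{lem:quasi-finite}.

\begin{theorem}\label{thm:rank-one}
Let $M$ be a $\pg$-module over a reduced irreducible space $X$ of dimension $n$. Every irreducible component $Y$ of $Y(M)$ of dimension $n$ is finite and surjective over $X$.
\end{theorem}
\begin{proof}
It suffices to prove finiteness, since the image is then closed of dimension $n$. In Steps 1 and 2 we assume that $X$ is affinoid.

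\emph{Step 1: the weight.} Let $S_\tau$ be the $\tau$-Sen polynomial of $M$. By Lemmas \ref{lem:field}(1) and \ref{lem:baire}, there are integers $k_\tau$ such that $Y$ maps into
\[
X_0=\{(x,\eta)\in X\times\cW:\ S_\tau(x,\wt_\tau(\eta)-k_\tau)=0\text{ for all }\tau\}.
\]
We claim that $X_0$ is a disjoint union of spaces finite over $X$. The roots of the monic polynomials $S_\tau$ define a space finite over $X$, on which they are bounded. So it suffices to show that $\cW$ is a disjoint union of finite covers over each bounded region of the space of weights.

Now $\cW$ is a finite disjoint union of products of discs $|z-1|<1$, possibly over finite extensions of $E$. Up to a linear change of coordinates, the weight map is $\log$ on each disc. For $a\geq0$, the condition $|\log z|\leq p^{a-2}$ says that $|z^{p^a}-\zeta|\leq p^{-2}$ for some $\zeta\in\mu_{p^\infty}$. Grouping the $\zeta$ into Galois orbits gives an admissible disjoint union of affinoids, each finite over the disc of radius $p^{a-2}$. This proves the claim.

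As $Y$ is irreducible, it maps into one irreducible component $X_1$ of $X_0$, and $X_1$ is finite over $X$. Then $Y$ is closed in $X_1\times\Gm$. Distinct characters with the same restriction to $\OO_K^\times$ are inequivalent, so $Y\to X_1$ has finite fibres by Lemma \ref{lem:field}(1). In particular $\dim X_1=n$. Extend the universal character $\eta$ on $X_1$ by $\eta(\pi)=1$, and put $M'=M_{X_1}(\eta^{-1})$. For every $(x,\alpha)\in Y$, the number $v(\alpha)/f$ is a period slope of $M'$ at $x$.

\emph{Step 2: the Frobenius eigenvalue.} By Proposition \ref{prop:order}, $\alpha$ is bounded on $Y$. By Lemma \ref{lem:fredholm}, $Y$ is contained in a closed analytic subset $X_2\subset X_1\times\mathbb{A}^1$ which is finite over $X_1$; here $\mathbb{A}^1$ has coordinate $\alpha$. We may take $X_2$ irreducible. Then $X_2\cap\{\alpha\neq0\}$ is irreducible of dimension at most $n$, and it contains $Y$ as a closed subset. So it equals $Y$. Proposition \ref{prop:unit} shows that $\alpha$ is a unit on $X_2$. Hence $Y=X_2$ is finite over $X$.

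\emph{Step 3: general $X$.} Let $V\subset X$ be an affinoid open. Every irreducible component of $Y_V$ has dimension $n$. By the affinoid case, it is finite and surjective over an irreducible component of $V$. It suffices to show that at most $h=\operatorname{rank}M$ components lie over a given component $V'$.

Suppose that $Y_0,\dots,Y_h$ are distinct components over $V'$. By Lemma \ref{lem:field}(1), every point of $V'$ is in the image of some $Y_i\cap\chi Y_j$, with $i\neq j$ and $\chi$ algebraic. These countably many images are closed analytic, so one of them is $V'$. Then $Y_i=\chi Y_j$, and $\chi\neq1$. The irreducible sets $Y$ and $\chi Y$ thus meet in dimension $n$, so $Y=\chi Y$. If $(x,\delta)\in Y$, it follows that $(x,\delta\chi^k)\in Y$ for all $k\in\ZZ$. This contradicts the assertion on weights in Lemma \ref{lem:field}(1).
\end{proof}

\section{Global triangulation}

\subsection{Spaces of flags}

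Let $D$ be a $\pg$-module of rank $d$ over a rigid space $S$. Let $I\subset\{1,\dots,d\}$, and let $\Delta=(\Delta_i)_{i\in I}$ be characters on $S$. A \emph{flag of type $I$ with determinants $\Delta$} is a chain of $\pg$-submodules $D^{(i)}$ of rank $i$, for $i\in I$, which are locally direct summands as modules, such that $\wedge^iD^{(i)}$ is locally isomorphic to $\R(\Delta_i)$. For $I=\{1,\dots,d\}$ this is a triangulation with parameters $\Delta_i/\Delta_{i-1}$, where $\Delta_0=1$. We pass freely between determinants and parameters.

We compactify flags by Pl\"ucker data, an idea of Drinfeld (compare \cite{CMQ}). The projective space of rank 1 quotients of $\cN((\wedge^iD)(\Delta_i^{-1}))$ is proper over $S$. It classifies maps
\[
w_i:\mathcal{L}_i\otimes\R(\Delta_i)\to\wedge^iD
\]
which are nonzero at every point, with $\mathcal{L}_i$ a line bundle. In the product of these spaces over $S$, let $\cF_I(D,\Delta)$ be the closed subspace defined by
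\[
(\xi\mathbin{\lrcorner}w_i)\wedge w_j=0\qquad(i\leq j\text{ in }I,\ \xi\in\wedge^{i-1}D^\vee).
\]
These conditions do define a closed subspace, possibly nonreduced: embed the projective modules involved in free ones, and take the ideal generated by all Laurent coefficients. Over a field, the relations say that nonzero vectors $w_i$ are the Pl\"ucker vectors of a flag of subspaces.

A flag over $S'\to S$ defines an $S'$-point of $\cF_I(D,\Delta)$. Let $\cF_I^\circ(D,\Delta)$ be the locus where all $w_i$ have saturated image. It is Zariski open by Lemma \ref{lem:saturated}.

\begin{lemma}\label{lem:flags}
Over the reduced space of $\cF^\circ_I(D,\Delta)$, the $w_i$ come from a unique flag of type $I$ with determinants $\Delta$. If $x$ is in the image of $\cF_I(D,\Delta)$, then $D_x$ has a flag of type $I$ with determinants equivalent to the $\Delta_i(x)$.
\end{lemma}
\begin{proof}
Over a reduced affinoid in $\cF_I^\circ$, the $w_i$ are split injections over the ring of functions on a relative half-open annulus, and this ring is reduced. They define a map from its spectrum to a product of projective bundles. The image lies in the flag scheme, so the map factors through it. The resulting flag is determined by the lines spanned by the $w_i$, and hence is compatible with $\varphi$ and $\Gamma$.

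At an arbitrary point of $\cF_I$, divide each $w_i$ by a product of the $t_\tau$ so that its image becomes saturated. The relations are preserved, and the first assertion applies.
\end{proof}

Now let $D$ be defined over $X$, and take $S=X\times\cT^I$ with its universal characters. Let $P_I\subset X\times\cT^I$ be the image of $\cF_I$. It is closed analytic. By Lemma \ref{lem:flags}, its image in $X$ is the set $X_I$ of points whose fibre has a flag of type $I$.

\begin{theorem}\label{thm:flags}
Let $X$ be reduced and irreducible of dimension $n$. Then $\dim P_I\leq n$, and the following hold.
\begin{enumerate}
\item[(1)] Every irreducible component $Y$ of $P_I$ of dimension $n$ is finite and surjective over $X$. If $I=\{1,\dots,d\}$, its degree is at most $d!$.
\item[(2)] Suppose that there is no such component. Then $X_I$ is thin. The set of points having a flag with determinants in a given bounded set accumulates nowhere. For every $x$ there is a $k$ such that $D$ has no flag of type $I$ over $(\OO_{X,x}/\fm_x^k)\otimes_EL$, for any $L$.
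\end{enumerate}
\end{theorem}
\begin{proof}
The $i$-th projection maps $P_I$ into $Y(\wedge^iD)$. So $P_I$ has countable fibres over $X$, and $\dim P_I\leq n$.

(1) The $i$-th projection maps $Y$ into an irreducible component $Y_i$ of $Y(\wedge^iD)$. Its fibres are countable, so $\dim Y_i=n$, and $Y_i$ is finite over $X$ by Theorem \ref{thm:rank-one}. As $Y$ is closed in the product of the $Y_i$ over $X$, it is finite over $X$, and hence surjective.

Let $I=\{1,\dots,d\}$, and let $\chi\neq1$ be a tuple of algebraic characters. Since $Y$ has finite fibres, $\chi Y\neq Y$, so $Y\cap\chi Y$ has dimension $<n$. By Lemma \ref{lem:baire} we can choose $x$ outside the images of all these intersections, such that $Y\to X$ is \'etale over $x$. The geometric points over $x$ are pairwise inequivalent tuples of characters. By Lemmas \ref{lem:flags} and \ref{lem:field}(3), there are at most $d!$ of them.

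(2) The first two claims follow from Lemma \ref{lem:quasi-finite}, because $\cT^I$ is a countable union of affinoids. For the third, the flags of $D_x$ have only finitely many determinants by Lemma \ref{lem:field}(1). Let $B\subset\cT^I$ be an affinoid open containing them. By Lemma \ref{lem:quasi-finite}, there are an affinoid neighbourhood $V$ of $x$ and a nonzerodivisor $g\in\OO(V)$ vanishing on $P_I\cap(V\times B)$. The part of $\cF_I$ over $V\times B$ is quasi-compact, so some power $g^N$ is zero on it. A flag over $(\OO_{X,x}/\fm_x^k)\otimes_EL$ defines a point of this part, and hence forces $g^N\in\fm_x^k$. By Krull's intersection theorem this fails for large $k$.
\end{proof}

\begin{cor}\label{cor:flags}
For each $I$, the set $X_I$ is either thin or equal to $X$. In particular, if one fibre of $D$ has no saturated submodule of rank strictly between $0$ and $d$, then the same holds for all fibres outside a thin set.\qed
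\end{cor}

\subsection{Block triangulations}

\begin{lemma}\label{lem:strict}
A trianguline $\pg$-module $D$ over $\R_L$ has a strict block triangulation, after a finite extension of $L$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:field}(1) we can choose $\delta$ with $\Hom(\R(\delta),D)\neq0$ and $\Hom(\R(\delta\tau^{-1}),D)=0$ for all $\tau$. Put $M=D(\delta^{-1})$, so that $H^0(t_\tau M)=0$ for all $\tau$. Let $e_1,\dots,e_m$ be a basis of $H^0(M)$, and let $M_l$ be the free submodule spanned by $e_1,\dots,e_l$.

We show by induction that $M_l$ is saturated. Suppose that $M_l$ is saturated and $M_{l+1}$ is not. Then the image of $e_{l+1}$ in $M/M_l$ is divisible by some $t_\tau$. So the class of $e_{l+1}$ modulo $t_\tau$ lies in $H^0(M_l/t_\tau M_l)$, which is spanned over $L$ by $e_1,\dots,e_l$. This produces a nonzero element of $H^0(t_\tau M)$, a contradiction.

Take $\Fil_1=M_m(\delta)$. The quotient is trianguline by Lemma \ref{lem:field}(3), and we conclude by induction on the rank.
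\end{proof}

\begin{prop}\label{prop:locus}
Let $D$ be a $\pg$-module over a reduced space $Y$. Fix characters $\delta_1,\dots,\delta_k$ on $Y$ and multiplicities $m_1,\dots,m_k$. Let $Z$ be the set of $y$ such that $D_y$ has a block triangulation with parameters $\delta_j(y)$ and multiplicities $m_j$, and let $Z^{\mathrm{st}}$ be the set of $y$ having a strict one. If $Z$ is Zariski dense, then there is a Zariski open $U\supset Z^{\mathrm{st}}$ such that $D_U$ has a block triangulation with parameters $\delta_j$ and multiplicities $m_j$.
\end{prop}
\begin{proof}
All block triangulations in this proof have the given parameters and multiplicities.

\emph{Step 1: a proper parameter space.} Put $d_j=m_1+\cdots+m_j$, $d_0=0$ and $I=\{d_1,\dots,d_k\}$. Let $\Delta_1,\dots,\Delta_d$ be the partial products of the sequence in which $\delta_j$ is repeated $m_j$ times. We form the spaces of flags over $Y$ with these determinants.

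Let $\cB\subset\cF_I$ be the set of points over which the fibre of $\cF_{I\cup\{d_{j-1}+1\}}\to\cF_I$ has dimension at least $m_j-1$ for every $j$. It is closed analytic, by semicontinuity of the fibre dimension of a proper map. At a point of $\cF_I^\circ$, with flag $\Fil_\bullet$ and graded pieces $\gr_j$, the extra vector $w_{d_{j-1}+1}$ satisfies the relations exactly when it takes values in $\det\Fil_{j-1}\otimes\gr_j$. So the fibre in question is the space of lines in $\Hom(\R(\delta_j),\gr_j)$. As $\det\gr_j\cong\R(\delta_j^{m_j})$, Lemma \ref{lem:field}(2) shows that the points of $\cB^\circ=\cB\cap\cF_I^\circ$ are exactly the block triangulations of the fibres of $D$.

Let $\cG$ be the union of the irreducible components of $\cB$ which meet $\cB^\circ$. It is proper over $Y$, and its image contains $Z$, so it maps onto $Y$. For every affinoid open $V\subset Y$, the set $\cB^\circ_V$ is Zariski dense in $\cG_V$. Hence $Z\cap V$ is Zariski dense in $V$.

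\emph{Step 2: a neighbourhood of $y\in Z^{\mathrm{st}}$.} The dimension of $\Hom(\R(\delta_1(z)),D_z)$ equals $m_1$ at $y$ and is at least $m_1$ on $Z$. By semicontinuity and Step 1, it equals $m_1$ on an affinoid neighbourhood $V$ of $y$. Hence $\cE_1=H^0(D_V(\delta_1^{-1}))$ is locally free of rank $m_1$ and commutes with base change. The map $\cE_1\otimes\R(\delta_1)\to D_V$ is injective in each fibre by Lemma \ref{lem:field}(2), and its image is saturated at $y$. Apply Lemma \ref{lem:saturated} to its $m_1$-th exterior power. After shrinking $V$, the map is a split injection; call its image $\Fil_1$.

The first step of any block triangulation of $D_z$, $z\in V$, is spanned by $m_1$ independent maps from $\R(\delta_1(z))$. So it is the fibre of $\Fil_1$. We may therefore repeat the argument for $D_V/\Fil_1$. In the end we obtain a block triangulation of $D_V$ which induces the only block triangulation of each fibre over $V$. Thus $\cB_V^\circ$ is the image of a section $V\to\cB_V$. This image is closed, so $\cG_V=\cB_V^\circ\cong V$.

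\emph{Step 3.} The locus over which the proper map $\cG\to Y$ is an isomorphism is Zariski open. Remove from it the image of $\cG\setminus\cB^\circ$, and call the result $U$. By Step 2, $U\supset Z^{\mathrm{st}}$. By Lemma \ref{lem:flags}, $D_U$ has a flag which is a block triangulation in every fibre. So $\cE_j=H^0(\gr_j(\delta_j^{-1}))$ is locally free of rank $m_j$ and commutes with base change. The map $\cE_j\otimes\R(\delta_j)\to\gr_j$ is an isomorphism in every fibre. By Lemma \ref{lem:saturated} applied to its determinant, it is an isomorphism.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $n=\dim X$ and $P=P_{\{1,\dots,d\}}$. By Lemma \ref{lem:baire}, (1) implies (2). By Theorem \ref{thm:flags}, each of (2), (3) and (4) implies that $P$ has a component of dimension $n$, and this implies (1).

Assume (1), and fix a nonempty affinoid open $V\subset X$. For each $x\in V$ choose a strict block triangulation of $D_x$, by Lemma \ref{lem:strict}. Refining it to a triangulation gives a point $y_x\in P$ over $x$. Only countably many components of $P$ meet $V\times\cT^d$, and there are finitely many possible multiplicities. So there are a component $Y$ of $P$, multiplicities $(m_j)$, and a set $S\subset V$ which is not thin, such that for every $x\in S$ we have $y_x\in Y$ and the chosen multiplicities are $(m_j)$.

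By Lemma \ref{lem:quasi-finite}, the Zariski closure of $\{y_x:x\in S\}$ has dimension $n$. Hence it equals $Y$. By Theorem \ref{thm:flags}(1), the map $Y\to X$ is finite and surjective of degree at most $d!$. The universal parameters belonging to one block agree at the points $y_x$, so they agree on $Y$. This defines the characters $\delta_j$. Proposition \ref{prop:locus} gives a Zariski open $U\subset Y$ which carries a block triangulation and contains all strict points. It contains the $y_x$ for $x\in S$, so it is dense. This proves (5), with the first additional property. If some $m_j>1$, then Lemma \ref{lem:flags} shows that every fibre has a triangulation with two equivalent parameters. With Lemma \ref{lem:field}(3), this gives the second additional property.

Finally assume (5). There is a nonempty affinoid open $V\subset X$ such that $Y_V$ is contained in $U$ and \'etale over $V$. As $Y_V$ is affinoid, (3) holds with $Z=V$. Let $x\in V$. For large $L$, the map $\Sp((\OO_{X,x}/\fm_x^k)\otimes_EL)\to V$ lifts to $Y_V$ by \'etaleness. The $\cE_j$ become free on this space, so (4) holds.
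\end{proof}

\begin{remark}
If one allows a proper cover, blocks can be avoided altogether. Form the space $\cF$ of full flags over $Y$, with the $\delta_j$ repeated $m_j$ times. The image of $\cF^\circ$ contains $U$, so some irreducible component of $\cF$ which meets $\cF^\circ$ maps onto $Y$. This component is proper and surjective over $X$. By Lemma \ref{lem:flags}, $D$ has a triangulation on a Zariski open and dense subspace of it.
\end{remark}

\subsection{Application to refined families}

We first dispense with the analytic functions in the definition of a refined family. A non-critical refinement of a crystalline representation $V_z$ gives a triangulation of $\mathrm{D}^\dag_{\mathrm{rig}}(V_z)$. Its parameters are algebraic on $\OO_K^\times$, and their values at $\pi$ are the normalized Frobenius eigenvalues $F_i(z)$ of \cite[\S0.3]{Liu}.

\begin{cor}\label{cor:bounded}
Let $V_X$ be a family of representations of $G_K$ over a reduced irreducible space $X$. Let $Z\subset X$ accumulate at some point. Suppose that each $V_z$, $z\in Z$, is crystalline and has a non-critical refinement, and that the numbers $v(F_i(z))$ are bounded on $Z$. Then all the assertions of Theorem \ref{thm:main} hold for $\mathrm{D}^\dag_{\mathrm{rig}}(V_X)$.
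\end{cor}
\begin{proof}
The algebraic characters of $\OO_K^\times$ take values in $\OO_E^\times$, so they lie in an affinoid of $\cW$. Hence condition (3) holds.
\end{proof}

Now let $V_X$ be a refined family in the sense of \cite[\S0.3]{Liu}, with $X$ reduced. Put $D=\mathrm{D}^\dag_{\mathrm{rig}}(V_X)$. Let $\delta_i$ be the parameters given by the refinement, and let $\Delta_i=\delta_1\cdots\delta_i$. The sheaves of crystalline periods in \cite{Liu} have one component for each embedding of the maximal unramified subfield of $K$, and each component is isomorphic to $\mathcal{H}_i=H^0((\wedge^iD)(\Delta_i^{-1}))$. The \emph{triangulation locus} of \cite[\S0.4]{Liu} consists of the points near which all $\mathcal{H}_i$ are invertible, and at which they generate the determinants of the steps of a triangulation.

\begin{cor}\label{cor:refined}
The triangulation locus contains a Zariski open and dense subspace $U$ on which $D$ has a triangulation with parameters $\delta_i$, and which contains every $x$ such that $D_x$ has a strict triangulation with parameters $\delta_i(x)$.
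\end{cor}
\begin{proof}
Given a triangulation of $D_x$ with parameters $\delta_i(x)$, exterior multiplication by $\det\Fil_{i-1}$ embeds $\Hom(\R(\delta_i(x)),D_x/\Fil_{i-1})$ in $\Hom(\R(\Delta_i(x)),\wedge^iD_x)$. So the points listed in \cite[Theorem 0.3.4]{Liu} are strict. They include the regular non-critical points, which are Zariski dense \cite[\S4.3]{Liu}. Proposition \ref{prop:locus} now gives $U$.

On $U$, the module $(\wedge^iD/\det\Fil_i)(\Delta_i^{-1})$ is a successive extension of rank 1 modules with characters $\Delta_i^{-1}\prod_{j\in J}\delta_j$, where $|J|=i$ and $J\neq\{1,\dots,i\}$. By axiom (e) of a refined family, the weights of these characters are nonconstant on every irreducible component of $X$. So they are nonintegral on a Zariski dense subset of each affinoid open, by Lemma \ref{lem:baire}. The module therefore has no invariant sections. Thus $\mathcal{H}_i=H^0((\det\Fil_i)(\Delta_i^{-1}))$ on $U$. This sheaf is invertible and generates $\det\Fil_i$.
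\end{proof}

The assertion about strict points is the conjecture at the end of \cite[\S4.3]{Liu}.

\subsection{Examples}

In both examples $K=\Qp$.

\begin{example}[The degree $d!$ is needed]
Let $X$ be the closed unit polydisc with coordinates $a_1,\dots,a_d$, and let $C$ be the companion matrix of $z^d+a_1z^{d-1}+\cdots+a_d$. Let $V_X$ be the unramified family on which Frobenius acts by $1+pC$. Each fibre is a successive extension of unramified characters. All Sen weights are $0$, so by Lemma \ref{lem:field}(3) the parameters of any triangulation of a fibre are these characters in some order. Hence the generic polynomial of degree $d$ splits over any finite cover $Y$ carrying characters and a block triangulation as in Theorem \ref{thm:main}(5). Such a cover has degree at least $d!$.
\end{example}

\begin{example}[Boundedness is needed]
Let $F\subset E$ be the unramified quadratic extension of $\Qp$, and put $q=p^2(p^2-1)$. Let $X$ be the closed unit disc with coordinate $u$. Define $\chi:F^\times\to\OO(X)^\times$ by $\chi(p)=1$ and $\chi(a)=\exp(u\log a^q)$ for $a\in\OO_F^\times$. Regard $\chi$ as a character of $G_F$, and let $V_X$ be its induction to $G_{\Qp}$.

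For $u\in\ZZ$ the fibre $V_u$ is crystalline, hence trianguline. Conversely, suppose that $\R(\delta)\subset\mathrm{D}^\dag_{\mathrm{rig}}(V_u)$. Restricting to $F$, we see that $\delta\circ N_{F/\Qp}$ is equivalent to $\chi_u$ or to its conjugate. The two weights of $\delta\circ N_{F/\Qp}$ are equal, and those of $\chi_u$ are $qu$ and $0$. Hence $qu\in\ZZ$. So the trianguline locus is countable, although it is Zariski dense and accumulates at every point of $\ZZ_p$.
\end{example}

\end{document}
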